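# A short proof that shifted lower Bruhat intervals are EL-shellable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dave, Feng, Lesnevich, Oh, Richmond, Wang and Wu proved that in every Coxeter group the translate $[e,w]x^{-1}$ of a lower Bruhat interval is EL-shellable. We give a three-paragraph proof. For a suitable reflection ordering, right multiplication by $x$ turns every increasing chain into a sequence that first descends and then ascends. So an increasing chain whose endpoints lie in $[e,w]x^{-1}$ never leaves that set. Gradedness and the EL property both follow at once.

## 1. Introduction

Let $(W,S)$ be any Coxeter system, with length function $\ell$, reflections $T$ and Bruhat order $\le$. The notation $[y,z]$ always means an interval of $W$. Put $N(x)=\{t\in T: tx<x\}$. Label each cover $u\lessdot v$ of $W$ by the reflection $\lambda(u,v)=u^{-1}v$.

Given a total order $\prec$ on labels, a saturated chain is *increasing* if its labels strictly increase from bottom to top. A labeling of the covers of a poset is an *EL-labeling* if every interval has exactly one increasing maximal chain, and this chain is lexicographically first. A finite poset is *EL-shellable* if it has a minimum and a maximum, is graded, and has an EL-labeling.

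Call a reflection ordering (defined in Section 2) *$N(x)$-initial* if every element of $N(x)$ precedes every element of $T\setminus N(x)$. Such orderings exist for every $x$.

**Theorem 1** ([DFL+]). *Let $w,x\in W$, and order*
$$P=[e,w]x^{-1}=\{u\in W: ux\le w\}$$
*by the restriction of Bruhat order. Then:*

1. *Every cover of $P$ is a cover of $W$.*
2. *For every $N(x)$-initial reflection ordering, $\lambda$ is an EL-labeling of $P$.*
3. *$P$ has a minimum and a maximum.*

*In particular, $P$ is graded and EL-shellable.*

### Previous results

Björner and Wachs [BW] proved that Bruhat intervals are shellable. Dyer [D1] proved that every reflection ordering gives an EL-labeling of them, which is the unshifted case $x=e$.

The only previous proof of Theorem 1 that I know is the original one [DFL+]. It takes Dyer's theorem as an input and has three further stages.

* **Extrema** (§4.1 there). It uses results on the Demazure product and develops an opposite Demazure operator.
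* **Gradedness** (§4.2). It combines the weak generalized lifting property of Caselli, D'Adderio and Marietti [CDM] with a separation argument for cones of roots and an induction.
* **The EL property** (§5). Using gradedness and the thinness of Bruhat order, it classifies rank-two intervals as full or broken diamonds. It then proves a local-to-global criterion by an exchange argument and checks the criterion on broken diamonds.

### What is new

The new point is that **for $y\le z$ in $P$, the increasing chain of the ordinary interval $[y,z]$ can be seen directly to lie in $P$**. This is display (4) below. It needs no prior knowledge of the structure of $P$, and it replaces both the second and the third stage. The weak generalized lifting property, the cones, thinness and the diamond analysis are all removed. The first stage is replaced by a short standard induction.

The proof is in Section 3 and quotes nothing from [DFL+]. Beyond textbook facts, it uses only Dyer's classical results on the unshifted order, which [DFL+] also uses. To show that no difficulty is hidden in that citation, an optional appendix proves those results too, without Hecke algebras or $R$-polynomials.

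### Credit for ideas

The labeling and the choice of ordering come from [DFL+]. The sign computation leading to (4) is the usual cocycle rule, called the switching lemma there. Their lemma on broken diamonds corresponds to the rank-two case of our observation. Adapting a reflection ordering to a subposet goes back to Dyer's treatment of parabolic quotients [D1, Proposition 4.3]. The induction for the extrema is a familiar argument about Demazure products; compare [H] and [Ta, §2].

## 2. Standard facts

We use [BB] as a general reference. Bruhat order is graded by $\ell$, and its intervals are finite.

**Roots** [BB, §4.4]. Let $\alpha_t$ be the positive root of $t\in T$ in the standard geometric representation. For $u\in W$,
$$u<ut\ \text{ if } u\alpha_t>0,\qquad\qquad u>ut\ \text{ if } u\alpha_t<0. \tag{1}$$
In particular, $t\in N(x)$ if and only if $x^{-1}\alpha_t<0$. The two roots of the reflection $x^{-1}tx$ are $\pm x^{-1}\alpha_t$.

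**Lifting** [BB, Proposition 2.2.7]. Let $s\in S$. If $u\le v$, $u<su$ and $sv<v$, then $su\le v$ and $u\le sv$.

With $s$ fixed, write $u^-$ and $u^+$ for the smaller and the larger of $u$ and $su$. If $u\le v$, then lifting applies to the pair $u^-\le v^+$. Thus
$$u\le v\quad\Longrightarrow\quad u^-\le v^-\ \text{ and }\ u^+\le v^+. \tag{2}$$
If $sw<w$, then (2) shows that $v\le w$ if and only if $v^-\le sw$. Hence
$$[e,w]=[e,sw]\cup s[e,sw]. \tag{3}$$

**Reflection orderings.** A total order $\prec$ on $T$ is a *reflection ordering* if $t$ lies strictly between $r$ and $r'$ whenever $r\ne r'$ and $\alpha_t=a\alpha_r+b\alpha_{r'}$ with $a,b>0$. This is equivalent to the definition by dihedral reflection subgroups used in [DFL+]; see [D1, §2] and [BB, §5.2].

**Theorem 2** (Dyer [D1, Lemma 2.11 and Proposition 4.3]).

(a) *For every $x\in W$ there is an $N(x)$-initial reflection ordering.*

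(b) *For every reflection ordering and all $y\le z$ in $W$, the interval $[y,z]$ has exactly one increasing maximal chain, and this chain is lexicographically first.*

The versions of (b) for the labels $u^{-1}v$ and $vu^{-1}$ are equivalent, since inversion is an automorphism of Bruhat order.

## 3. Proof of Theorem 1

Fix any $N(x)$-initial reflection ordering.

**Increasing chains stay in $P$.** Let $y\le z$ be elements of $P$. Let
$$C:\quad y=c_0\lessdot c_1\lessdot\cdots\lessdot c_k=z,\qquad c_i=c_{i-1}t_i,$$
be the increasing maximal chain of $[y,z]$ in $W$. Since $N(x)$ is initial, there is a $j\in\{0,\dots,k\}$ such that $t_i\in N(x)$ exactly when $i\le j$. Now $c_ix=(c_{i-1}x)(x^{-1}t_ix)$. The root $x^{-1}\alpha_{t_i}$ of the reflection $x^{-1}t_ix$ is negative for $i\le j$ and positive for $i>j$. In both cases $c_{i-1}x$ sends it to $c_{i-1}\alpha_{t_i}$, which is positive because $c_{i-1}<c_i$. So (1) gives
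$$w\ \ge\ c_0x>c_1x>\cdots>c_jx<\cdots<c_{k-1}x<c_kx\ \le\ w, \tag{4}$$
where the outer inequalities say that $y,z\in P$. Hence $c_ix\le w$ for all $i$, that is, $C\subseteq P$.

**Parts 1 and 2.** If $z$ covers $y$ in $P$, then $C\subseteq P$ forces $k=1$. This proves part 1. Consequently, for any $y\le z$ in $P$, every maximal chain of $[y,z]\cap P$ is a maximal chain of $[y,z]$. The chain $C$ is one of them. By Theorem 2(b), it is the only increasing one and it is lexicographically first. This proves part 2.

**Part 3.** Induct on $\ell(w)$. If $w=e$, then $P$ is a single point. Otherwise choose $s\in S$ with $sw<w$, and let $a$ and $b$ be the minimum and maximum of $P'=[e,sw]x^{-1}$. By (3), $P$ consists of the elements $u^-$ and $u^+$ with $u\in P'$. By (2), these satisfy $a^-\le u^-<u^+\le b^+$. So $P$ has minimum $a^-$ and maximum $b^+$. By part 1, all its maximal chains have length $\ell(b^+)-\ell(a^-)$, so $P$ is graded. ∎

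## 4. Remarks

**An example.** Take the running example of [DFL+]: $W=S_4$, $w=2341$ and $x=3214$. The ordering $t_{12}\prec t_{13}\prec t_{23}\prec t_{14}\prec t_{24}\prec t_{34}$ begins with the three elements of $N(x)$. The increasing chain from the minimum to the maximum of $P$ is
$$1324\lessdot3124\lessdot3214\lessdot4213\lessdot4312\lessdot4321,$$
with labels $t_{12},t_{23},t_{14},t_{24},t_{34}$. Right multiplication by $x$ turns it into
$$2314>2134>1234<1243<1342<2341,$$
as in (4).

**Other order ideals.** Parts 1 and 2 used only that $[e,w]$ is closed downward. They therefore hold for $Ix^{-1}$, where $I$ is any lower order ideal of $W$, finite or not. They also hold when $I$ is an upper order ideal, provided the reflection ordering is reversed. In that case the sequence $c_ix$ first ascends and then descends.

## Appendix. An elementary proof of Theorem 2

A reader who accepts Dyer's theorem can skip this appendix. Section A.1 adapts the construction in [BB, Proposition 5.2.1]. Counting increasing chains by an ordered product of operators, as in A.2, is an idea used in [BFP]. The operators $\pi_i$ in A.2 and the count in A.3 are modeled on Dyer's twisted Hecke modules and twisted length functions [D1, D2].

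### A.1. Existence of the ordering

Totally order $S$, and order vectors lexicographically by their coordinates in the basis of simple roots. Let $\operatorname{ht}$ denote the sum of these coordinates. Order the reflections according to the vectors
$$f(t)=\frac{x^{-1}\alpha_t}{\operatorname{ht}(\alpha_t)}.$$
These vectors are distinct, because distinct positive roots are not proportional. If $\alpha_t=a\alpha_r+b\alpha_{r'}$ with $r\neq r'$ and $a,b>0$, then $f(t)$ is a strict convex combination of $f(r)$ and $f(r')$, so it lies strictly between them. We therefore have a reflection ordering. It is $N(x)$-initial because $f(t)<0$ exactly when $t\in N(x)$.

### A.2. There is exactly one increasing chain

Fix any reflection ordering. We induct on $\ell(z)$, treating all $y\le z$ together. The case $z=e$ is trivial, so choose $s\in S$ with $sz<z$.

By (3), $Q=[e,z]$ is a disjoint union of *pairs* $p=\{p^-,p^+\}$ with $p^-\lessdot p^+=sp^-$. The lower elements $p^-$ are exactly the $v\le sz$ with $v<sv$. Let $r_p$ be the label of $p^-\lessdot p^+$. Its positive root is
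$$\beta_p=(p^-)^{-1}\alpha_s=-(p^+)^{-1}\alpha_s.$$

Let $t_1\prec\cdots\prec t_n$ be the labels occurring in $Q$. On the free abelian group with basis $Q$, define $B_i(v)=vt_i$ if $vt_i\lessdot v$, and $B_i(v)=0$ otherwise. Put
$$Z=(1+B_1)\cdots(1+B_n).$$
The coefficient of $y$ in $Z(v)$ counts the increasing maximal chains of $[y,v]$. So we must prove that $Z(z)=\sum_{y\le z}y$.

Define two operators, pair by pair:
$$U(p^-)=U(p^+)=p^+,\qquad\qquad D(p^-)=p^-+p^+,\quad D(p^+)=0.$$
Let $\pi_i$ act on the pair $p$ as $U$ if $r_p\in\{t_1,\dots,t_i\}$, and as $D$ otherwise. Thus $\pi_0=D$ and $\pi_n=U$. We claim that
$$(1+B_i)\,\pi_i=\pi_{i-1}\,(1+B_i)\qquad(1\le i\le n). \tag{5}$$
Granting this, we have $ZU=DZ$, and the induction hypothesis gives
$$Z(z)=ZU(sz)=DZ(sz)=D\Big(\sum_{y\le sz}y\Big)=\sum_{y\le z}y.$$

It remains to check (5) on each pair $p$. Write $t=t_i$ and $B=B_i$. If $r_p=t$, both sides send each of $p^-$ and $p^+$ to $p^-+p^+$. If $r_p\ne t$ and $B$ kills both elements of $p$, then both sides act on $p$ as $\pi_i$.

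Otherwise $q=pt$ is a pair of $Q$ different from $p$, and $r_q=tr_pt\ne t$. So $\pi_i$ and $\pi_{i-1}$ agree on $p$ and on $q$. Write $\pi$ for their common action. We need $B\pi=\pi B$ on $p$, and there are two cases.

*Case 1: $p^-t=q^-$ and $p^+t=q^+$.* The two length differences are equal, so $B(p^-)=q^-$ and $B(p^+)=q^+$. Also $\beta_q=t\beta_p=\beta_p+m\alpha_t$ for some real $m$. If $m=0$, then $r_p=r_q$. If $m\ne0$, then one of $r_p,r_q$ lies between the other and $t$. Either way, $r_p$ and $r_q$ lie on the same side of $t$. So $\pi$ acts by the same rule on $p$ and $q$, and $B\pi=\pi B$ on $p$.

*Case 2: $p^-t=q^+$ and $p^+t=q^-$.* If $q^-\lessdot p^+$, then (2) gives $q^+\le p^+$. These two elements have equal length, contradicting $q\ne p$. Hence $B(p^+)=0$ and $B(p^-)=q^+$. Here $\beta_q=-t\beta_p$, so $\beta_p+\beta_q$ is a positive multiple of $\alpha_t$. Thus $t$ lies strictly between $r_p$ and $r_q$, and $\pi$ acts by different rules on $p$ and $q$.

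* If $\pi$ is $U$ on $p$ and $D$ on $q$, then $B\pi$ and $\pi B$ both vanish on $p$.
* If $\pi$ is $D$ on $p$ and $U$ on $q$, then both send $p^-$ to $q^+$ and $p^+$ to $0$.

This proves (5).

### A.3. The lexicographically first chain is increasing

Call $r\in T$ an *inversion* of $u$ if $u\alpha_r<0$. There are $\ell(u)$ inversions of $u$. Let $A$ be an initial or final segment of $(T,\prec)$, and let $n_A(u)$ count the inversions of $u$ in $A$. We claim that
$$n_A(ut)\ge n_A(u)+1\qquad\text{whenever } t\in A \text{ and } u<ut. \tag{6}$$

In passing from $u$ to $ut$, the inversion $t$ is gained. Suppose that an inversion $r\in A$ is lost, so that $u\alpha_r<0$ and $ut\alpha_r>0$. Write $t\alpha_r=\alpha_r+m\alpha_t$. Applying $u$ and using $u\alpha_t>0$ shows that $m>0$. Hence $t\alpha_r$ is the positive root of $trt$, and $trt$ lies strictly between $r$ and $t$. So $trt\in A\setminus\{t\}$. It is a gained inversion, since $u(t\alpha_r)>0$ and $ut(t\alpha_r)=u\alpha_r<0$. As $r\mapsto trt$ is injective, (6) follows.

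Now suppose that the lexicographically first maximal chain of $[y,z]$ is not increasing. Consecutive labels are distinct, so it contains a segment $u\lessdot ut\lessdot utt'=v$ with $t'\prec t$. By A.2, there is also a chain $u\lessdot ur\lessdot urr'=v$ with $r\prec r'$. These two chains differ, so $r\ne t$, and lexicographic minimality gives $t\prec r$. Thus
$$t'\prec t\prec r\prec r'.$$
Let $A=\{a\in T:a\preceq t\}$. Apply (6) to $A$ along the first chain and to $T\setminus A$ along the second. Adding the results gives $\ell(v)\ge\ell(u)+4$, whereas $\ell(v)=\ell(u)+2$. This contradiction, together with A.2, proves Theorem 2(b). ∎
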